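\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Bergman functions on Zalcman-type domains]{Bergman functions on Zalcman-type domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiong and Zheng determined the growth of the Bergman kernel and distance on two families of Zalcman-type domains. We give a short proof that treats both families at once. It rests on the area of the image of a M\"obius map and on Cauchy's formula over four circles, and it also determines the size of the Bergman metric away from the removed discs. We include a direct proof of their lower bound for the Bergman kernel on weakly uniformly perfect domains.
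\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K_\Omega$ and $d_\Omega$ denote the Bergman kernel function and the Bergman distance of a domain $\Omega$, and let $\delta_\Omega$ be the Euclidean distance to its boundary. When $\Omega\subset\mathbb C^n$ is bounded and pseudoconvex with $C^2$ boundary, Diederich and Ohsawa \cite{DO95} and B{\l}ocki \cite{Blocki05} proved, respectively, that
\begin{equation}\label{eq:DOB}
d_\Omega(z_0,z)\gtrsim\log\log\frac1{\delta_\Omega(z)}
\qquad\text{and}\qquad
d_\Omega(z_0,z)\gtrsim\frac{\log\frac1{\delta_\Omega(z)}}{\log\log\frac1{\delta_\Omega(z)}}
\end{equation}
as $z\to\partial\Omega$. Xiong and Zheng \cite{XZ} found infinitely connected planar domains on which exactly these rates occur. The purpose of this paper is to give a simpler proof of their theorem.

Throughout, $h$ is one of the functions
\[
h_{1,\alpha}(t)=t^\alpha\quad(\alpha>1),\qquad
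h_{2,\beta}(t)=t\Big(\log\frac1t\Big)^{-\beta}\quad(\beta>0).
\]
Put $x_{k+1}=h(x_k)$. We take $x_1>0$ small enough that $x_k$ decreases to $0$ and the discs $\Delta_k:=\overline{D(x_k,x_{k+1})}$ are disjoint subsets of $D(0,1)$. The associated Zalcman-type domain (cf. \cite{Zalcman}) is
\begin{equation}\label{eq:Zalcman}
\Omega:=D(0,1)\setminus\Big(\{0\}\cup\bigcup_{k\ge1}\Delta_k\Big).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{XZ}}]\label{th:main}
On the domain \eqref{eq:Zalcman}, the following estimates hold as $x\to0+$.
\begin{itemize}
\item[$(1)$] For $h=h_{1,\alpha}$,
\[
K_\Omega(-x)\asymp\frac1{x^2\log\frac1x},\qquad d_\Omega(-x_1,-x)\asymp\log\log\frac1x.
\]
\item[$(2)$] For $h=h_{2,\beta}$,
\[
K_\Omega(-x)\asymp\frac1{x^2\log\log\frac1x},\qquad d_\Omega(-x_1,-x)\asymp\frac{\log\frac1x}{\log\log\frac1x}.
\]
\end{itemize}
\end{theorem}

The proof in \cite{XZ} builds on work of Jucha \cite{Jucha} and treats the two cases separately. Its upper bounds use Green's formula with cut-off functions around a growing number of holes. In case (2), the lower bound for the kernel is deduced from Theorem \ref{th:kernel} below. It therefore depends on a verification of weak uniform perfectness, on the Fekete--Szeg\H{o} theorem, and on an $L^2$ estimate of Pflug and Zwonek \cite{PZ} for equilibrium measures. The lower bound for the metric needs a further norm estimate, obtained by cutting $\Omega$ into many regions.

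We know of no other complete proof. The closest later work is by Zheng \cite{Zheng}, who proves a local upper bound for the kernel in terms of logarithmic capacity (see also \cite{BZ}) and uses it to extend the two lower bounds for the distance to a larger class of domains. General lower bounds of the type \eqref{eq:DOB} can be found in \cite{Chen,CX}.

Our proof uses two observations.

First, the function $\frac1{z-x_{k+1}}-\frac1{z-x_k}$ is the logarithmic derivative of a M\"obius map that sends $\Omega$ into an annulus. Its squared norm is thus at most the logarithmic area of that annulus. This one estimate gives the lower bound for the kernel in both cases, with no potential theory. By the triangle inequality, it also controls the test functions for the metric.

Second, the part of $\Omega$ that matters at a given scale is bounded by four circles. The classical length--area argument lets us choose them so that a given $f\in A^2(\Omega)$ has a small integral over each. Cauchy's formula then gives both upper bounds, with no cut-off functions and no summation over the holes.

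Several ideas are retained from \cite{Jucha,XZ}: rational test functions with poles at the points $x_k$, Cauchy's formula for upper bounds, and counting the annuli that a curve must cross. In particular, the kernel $z/(z-w)^2$ and one of the three-pole functions in \S\,\ref{sec:Zalcman} already occur in \cite{XZ}.

The general kernel estimate of \cite{XZ} is no longer needed for Theorem \ref{th:main}, but it too has a short proof. Following \cite{XZ}, a domain $\Omega\subsetneq\mathbb C$ has \emph{$h$-uniformly perfect boundary} if there are $c\in(0,1]$ and $r_0>0$ such that
\begin{equation}\label{eq:U}
\partial\Omega\cap\{z;\ c\,h(r)\le|z-a|\le r\}\ne\emptyset,\qquad a\in\partial\Omega,\quad 0<r<r_0.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{XZ}}]\label{th:kernel}
Suppose that $\Omega\subsetneq\mathbb C$ has $h$-uniformly perfect boundary. Let $w\in\Omega$, with $\delta:=\delta_\Omega(w)$ sufficiently small.
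\begin{itemize}
\item[$(1)$] If $h=h_{1,\alpha}$ and $1<\alpha<2$, then $K_\Omega(w)\gtrsim\big(\delta^2\log\frac1\delta\big)^{-1}$.
\item[$(2)$] If $h=h_{2,\beta}$, then $K_\Omega(w)\gtrsim\big(\delta^2\log\log\frac1\delta\big)^{-1}$.
\end{itemize}
\end{theorem}

Here we keep the outline of \cite{XZ}, which combines Pommerenke's binary construction \cite{Pommerenke} with Cauchy transforms as in \cite{PZ}. We work with the natural measure on the binary tree in place of an equilibrium measure. This removes the transfinite diameter, the subadditivity of capacity and the splitting into sectors.

Theorem \ref{th:main} is proved in \S\S\,\ref{sec:prelim}--\ref{sec:Zalcman}, and Theorem \ref{th:kernel} in \S\S\,\ref{sec:measures}--\ref{sec:kernel}.

\section{Preliminaries}\label{sec:prelim}

Let $A^2(\Omega)$ be the space of square-integrable holomorphic functions on a planar domain $\Omega$, with norm $\|\cdot\|$. We use the standard extremal formulas
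\begin{align*}
K_\Omega(w)&=\sup\{|f(w)|^2;\ f\in A^2(\Omega),\ \|f\|\le1\},\\
b_\Omega(w)&=K_\Omega(w)^{-1/2}\sup\{|f'(w)|;\ f\in A^2(\Omega),\ \|f\|\le1,\ f(w)=0\}.
\end{align*}
Here $b_\Omega(z)|dz|$ is the Bergman metric, and $d_\Omega$ is the associated path distance.

To treat the two functions $h$ together, set
\begin{equation}\label{eq:L}
L(t):=\log\frac{t}{h(t)}=
\begin{cases}
(\alpha-1)\log\frac1t,& h=h_{1,\alpha},\\[2pt]
\beta\log\log\frac1t,& h=h_{2,\beta}.
\end{cases}
\end{equation}
Put $q=\alpha$ in the first case and $q=3/2$ in the second. The quantity $th'(t)/h(t)$ equals $\alpha$ or $1+\beta/\log\frac1t$, so it lies in $[1,q]$ for small $t$. Integrating, we get
\begin{equation}\label{eq:h}
\frac ts\le\frac{h(t)}{h(s)}\le\Big(\frac ts\Big)^q,\qquad 0<s\le t\ll1.
\end{equation}

We need the following classical length--area lemma (cf. Wolff's lemma in \cite[Chapter 2]{PommerenkeBook}).

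\begin{lemma}\label{lm:length}
Let $f\in A^2(\Omega)$ with $\|f\|\le1$, and let $\{r<|z-a|<R\}\subset\Omega$, where $0<r<R$. Then for some $t\in(r,R)$,
\[
\int_{|z-a|=t}|f|\,|dz|\le\Big(\frac{2\pi}{\log(R/r)}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\int_r^R\Big(\int_{|z-a|=t}|f|\,|dz|\Big)^2\frac{dt}t\le2\pi\int_r^R\int_{|z-a|=t}|f|^2\,|dz|\,dt\le2\pi.
\]
Since $\int_r^R dt/t=\log(R/r)$, the assertion follows.
\end{proof}

\section{Kernel, Metric and Distance on Zalcman Type Domains}\label{sec:Zalcman}

Let $\Omega$ be the domain \eqref{eq:Zalcman}, and put $L_k:=L(x_k)=\log(x_k/x_{k+1})$. By \eqref{eq:L} and \eqref{eq:h}, there is $k_0\ge2$ such that
\begin{equation}\label{eq:sequence}
x_{j+1}\le x_j/10\quad\text{and}\quad L_j\le L_{j+1}\le qL_j,\qquad j\ge k_0-1.
\end{equation}
In this section, implicit constants depend only on $h$ and $x_1$.

\subsection{Pointwise estimates}
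For $k\ge k_0$, consider
\[
W_k:=\big\{w;\ x_{k+1}\le|w|\le x_k,\ \ |w-x_j|\ge x_j/2\ \text{ for } j=k,k+1\big\}\subset\Omega.
\]

\begin{proposition}\label{prop:pointwise}
For $k\ge k_0$ and $w\in W_k$,
\[
K_\Omega(w)\asymp\frac1{|w|^2L_k},\qquad b_\Omega(w)\asymp\frac1{x_k}+\frac{x_{k+1}}{|w|^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:sequence}, the inequality $|w-x_j|\ge x_j/2$ also holds for $j=k-1$ and $j=k+2$. It implies $|w|\le3|w-x_j|$, so
\begin{equation}\label{eq:distances}
|w-x_j|\asymp\max\{|w|,x_j\},\qquad k-1\le j\le k+2.
\end{equation}

(i) \emph{Lower bound for the kernel.} Set
\[
T_j(z):=\frac{z-x_{j+1}}{z-x_j},\qquad f_j(z):=\frac{T_j'(z)}{T_j(z)}=\frac{x_{j+1}-x_j}{(z-x_j)(z-x_{j+1})}.
\]
On $\Omega$, both $|z-x_j|$ and $|z-x_{j+1}|$ exceed $x_{j+2}$. Hence
\[
|T_j|^{\pm1}\le1+\frac{x_j-x_{j+1}}{x_{j+2}}\le\frac{x_j}{x_{j+2}}\qquad\text{on }\Omega.
\]
Since $T_j$ is injective, a change of variables gives
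\begin{equation}\label{eq:norm}
\|f_j\|^2=\int_{T_j(\Omega)}\frac{dA(\zeta)}{|\zeta|^2}\le4\pi\log\frac{x_j}{x_{j+2}}\lesssim L_k,\qquad j=k-1,\,k,\,k+1.
\end{equation}
By \eqref{eq:distances},
\begin{equation}\label{eq:values}
|f_{k-1}(w)|\asymp\frac1{x_k},\qquad|f_k(w)|\asymp\frac1{|w|},\qquad|f_{k+1}(w)|\asymp\frac{x_{k+1}}{|w|^2}.
\end{equation}
In particular, $K_\Omega(w)\ge|f_k(w)|^2/\|f_k\|^2\gtrsim|w|^{-2}L_k^{-1}$.

\smallskip
(ii) \emph{Upper bound for the kernel.} Let $f\in A^2(\Omega)$ with $\|f\|\le1$. The four annuli
\begin{align*}
&\{2x_{j+1}<|z|<x_j/2\},&&j=k-1,\ k+1,\\
&\{x_{j+1}<|z-x_j|<x_j/4\},&&j=k,\ k+1,
\end{align*}
lie in $\Omega$. For each of them, the logarithm of the ratio of the radii is $L_j-\log4\asymp L_k$. Choose a circle in each by Lemma \ref{lm:length}.

The largest circle encloses $W_k$ and the other three circles, and leaves $\Delta_1,\dots,\Delta_{k-1}$ outside. The other three bound disjoint closed discs that miss $W_k$. They enclose $\Delta_k$, $\Delta_{k+1}$ and $\{0\}\cup\bigcup_{j\ge k+2}\Delta_j$, respectively. Thus the four circles bound a domain $G$ with $w\in G$, $\overline G\subset\Omega$ and
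\begin{equation}\label{eq:contour}
\int_{\partial G}|f|\,|dz|\lesssim L_k^{-1/2}.
\end{equation}

On the two circles centered at $0$ we have $|z|\ge2|w|$ or $|z|\le|w|/2$. On the circle centered at $x_j$ we have $|z-w|\ge x_j/4\ge|z|/5$. In all cases, therefore,
\begin{equation}\label{eq:separation}
|z|\le5|z-w|\quad\text{and hence}\quad|w|\le6|z-w|,\qquad z\in\partial G.
\end{equation}
Cauchy's formula now gives
\[
|f(w)|\le\frac1{2\pi}\int_{\partial G}\frac{|f(z)|}{|z-w|}\,|dz|\lesssim\frac1{|w|L_k^{1/2}},
\]
that is, $K_\Omega(w)\lesssim|w|^{-2}L_k^{-1}$.

\smallskip
(iii) \emph{Upper bound for the metric.} Keep $f$ and $G$ as in (ii), and suppose that $f(w)=0$. Then $wf'(w)$ is the derivative of $zf(z)$ at $w$. Every $z\in\partial G$ satisfies $|z|\ge x_k/2$ or $|z|\le2x_{k+1}$. By \eqref{eq:separation}, we have $|z|/|z-w|^2\lesssim1/x_k$ in the first case and $|z|/|z-w|^2\lesssim x_{k+1}/|w|^2$ in the second. So Cauchy's formula and \eqref{eq:contour} give
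\[
|wf'(w)|\le\frac1{2\pi}\int_{\partial G}\frac{|z|\,|f(z)|}{|z-w|^2}\,|dz|\lesssim\Big(\frac1{x_k}+\frac{x_{k+1}}{|w|^2}\Big)L_k^{-1/2}.
\]
Dividing by $|w|K_\Omega(w)^{1/2}\asymp L_k^{-1/2}$, we obtain the upper bound for $b_\Omega(w)$.

\smallskip
(iv) \emph{Lower bound for the metric.} For $j=k\pm1$, the function
\[
g_j:=f_j-\frac{f_j(w)}{f_k(w)}\,f_k
\]
vanishes at $w$. The coefficient of $f_k$ is bounded by \eqref{eq:values}, so $\|g_j\|\lesssim L_k^{1/2}$ by \eqref{eq:norm}. Since $g_j'(w)/f_j(w)=(f_j'/f_j-f_k'/f_k)(w)$, we have
\[
\frac{g_{k-1}'(w)}{f_{k-1}(w)}=\frac{x_{k+1}-x_{k-1}}{(w-x_{k-1})(w-x_{k+1})},\qquad
\frac{g_{k+1}'(w)}{f_{k+1}(w)}=\frac{x_k-x_{k+2}}{(w-x_k)(w-x_{k+2})}.
\]
Both quotients have modulus $\asymp1/|w|$, by \eqref{eq:distances}. Together with (ii), this yields
\[
b_\Omega(w)\ge\frac{|g_j'(w)|}{\|g_j\|\,K_\Omega(w)^{1/2}}\gtrsim|f_j(w)|,\qquad j=k\pm1.
\]
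By \eqref{eq:values}, the sum of these two inequalities is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $x_{k+1}\le x\le x_k$ with $k\ge2k_0$. Then $-x\in W_k$ and $L_k\le L(x)\le L_{k+1}\le qL_k$. Proposition \ref{prop:pointwise} gives $K_\Omega(-x)\asymp x^{-2}L(x)^{-1}$, which by \eqref{eq:L} is the kernel estimate in both cases.

For $j\ge k_0$, the segment $[-x_j,-x_{j+1}]$ lies in $W_j$. Its Bergman length is therefore at most a constant times
\[
\int_{x_{j+1}}^{x_j}\Big(\frac1{x_j}+\frac{x_{j+1}}{t^2}\Big)dt\le2.
\]
The fixed segment $[-x_1,-x_{k_0}]\subset\Omega$ has finite length, so $d_\Omega(-x_1,-x)\lesssim k$.

Conversely, every curve from $-x_1$ to $-x$ crosses the disjoint rings
\[
\{x_j/4\le|w|\le x_j/2\}\subset W_j,\qquad k_0\le j<k.
\]
The $j$th ring has width $x_j/4$, and $b_\Omega\gtrsim1/x_j$ on it. Each crossing thus has Bergman length $\gtrsim1$, and we conclude that
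\[
d_\Omega(-x_1,-x)\asymp k.
\]

Finally, put $t_k:=\log(1/x_k)$, so that $t_k\le\log\frac1x\le t_{k+1}$. In case (1), $t_k=\alpha^{k-1}t_1$, and hence $k\asymp\log\log\frac1x$. In case (2), $t_{k+1}-t_k=\beta\log t_k$ and $t_{k+1}/t_k\to1$. Since $(t/\log t)'\sim1/\log t$ as $t\to\infty$, the mean value theorem shows that the increments of $t_k/\log t_k$ tend to $\beta$. Hence $k\asymp t_k/\log t_k\asymp\log\frac1x\big/\log\log\frac1x$. \qed

\section{Measures on Weakly Uniformly Perfect Boundaries}\label{sec:measures}

From now on, $\Omega$ and $h$ are as in Theorem \ref{th:kernel}, so that $q<2$ in \eqref{eq:h}. Implicit constants and smallness conditions depend only on $h$, $c$ and $r_0$. The first lemma uses the tree of \cite{Pommerenke,XZ}, indexed as in the correction \cite[\S\,2.2]{Zheng}.

\begin{lemma}\label{lm:measure}
For $a\in\partial\Omega$ and $0<\delta\ll1$, there is a Borel probability measure $\mu$ on $\partial\Omega\cap\overline{D(a,\delta/4)}$ such that
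\[
\iint\log\frac{\delta}{|\zeta-\eta|}\,d\mu(\zeta)\,d\mu(\eta)\lesssim L(\delta).
\]
\end{lemma}

\begin{proof}
Put $s_0:=\delta/8$, $s_{n+1}:=c\,h(s_n)/5\le s_n/2$ and $\ell_n:=\log(s_n/s_{n+1})$. Then $\ell_0\lesssim L(\delta)$ by \eqref{eq:L}, and $\ell_{n+1}\le q\ell_n$ by \eqref{eq:h}.

We attach a point $a_\sigma\in\partial\Omega$ to each finite binary word $\sigma$, starting with $a_\emptyset:=a$. If $\sigma$ has length $n$, let $a_{\sigma0}:=a_\sigma$, and use \eqref{eq:U} to choose $a_{\sigma1}\in\partial\Omega$ with
\[
5s_{n+1}\le|a_{\sigma1}-a_\sigma|\le s_n.
\]
Along an infinite word $\omega$, these points converge to some $p(\omega)\in\partial\Omega$. Moreover, $|p(\omega)-a_\sigma|\le2s_n$ when $\sigma$ is the initial segment of $\omega$ of length $n$. In particular, $p$ is continuous and takes values in $\overline{D(a,\delta/4)}$. Let $\mu$ be the image under $p$ of the fair coin-tossing measure.

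Two independent words $\omega,\omega'$ first differ at the $(n+1)$st letter with probability $2^{-n-1}$. In that event $|p(\omega)-p(\omega')|\ge5s_{n+1}-4s_{n+1}=s_{n+1}$. Hence
\[
\iint\log\frac{s_0}{|\zeta-\eta|}\,d\mu\,d\mu\le\sum_{n\ge0}\frac{\ell_0+\dots+\ell_n}{2^{n+1}}=\sum_{n\ge0}\frac{\ell_n}{2^n}\le\frac{2\ell_0}{2-q}\lesssim L(\delta).
\]
Replacing $s_0$ by $\delta$ adds only $\log8$.
\end{proof}

The second lemma is an elementary substitute for \cite[Lemma 2]{PZ}.

\begin{lemma}\label{lm:Cauchy}
Let $\mu_1,\mu_2$ be Borel probability measures on $\overline{D(0,R)}\setminus\Omega$, and let $F_i(z):=\int(\zeta-z)^{-1}d\mu_i(\zeta)$ for $z\in\Omega$. Then
\[
\|F_1-F_2\|^2\lesssim1+\sum_{i=1}^2\iint\log\frac{5R}{|\zeta-\eta|}\,d\mu_i(\zeta)\,d\mu_i(\eta).
\]
\end{lemma}

\begin{proof}
Let $|\zeta|,|\eta|\le R$. For $|z|\ge2R$ we have $|(\zeta-z)^{-1}-(\eta-z)^{-1}|\le8R/|z|^2$. The same bound holds for $|F_1-F_2|$, so this region contributes at most $16\pi$ to $\|F_1-F_2\|^2$.

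Next, if $|z-\zeta|\le|z-\eta|$, then $|z-\zeta|+|\zeta-\eta|\le3|z-\eta|$. Using polar coordinates about the nearer of the points $\zeta$ and $\eta$, we get
\[
\int_{|z|<2R}\frac{dA(z)}{|z-\zeta|\,|z-\eta|}\le12\pi\int_0^{3R}\frac{dt}{t+|\zeta-\eta|}\le12\pi\log\frac{5R}{|\zeta-\eta|}.
\]
By Tonelli's theorem, the integral of the left side against $d\mu_i(\zeta)\,d\mu_i(\eta)$ dominates $\int_{\Omega\cap D(0,2R)}|F_i|^2$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th:kernel}}\label{sec:kernel}

After a translation, $w=0$. Choose $a_1\in\partial\Omega$ with $|a_1|=\delta$, and put
\[
r:=\frac{8\delta^2}{c\,h(\delta)}\ge8\delta.
\]
Then $r\to0$ as $\delta\to0$; in case (1) this uses $\alpha<2$. By \eqref{eq:h}, we have $c\,h(r)\ge c\,r\,h(\delta)/\delta=8\delta$. So \eqref{eq:U} provides $a_2\in\partial\Omega$ with
\[
8\delta\le|a_2-a_1|\le r.
\]

Let $\mu_i$ be the measure on $\partial\Omega\cap\overline{D(a_i,\delta/4)}$ given by Lemma \ref{lm:measure}. Let $F:=F_1-F_2$ as in Lemma \ref{lm:Cauchy}; this function is holomorphic on $\Omega$. Both measures are supported in $\overline{D(0,2r)}$, and $\log(r/\delta)=L(\delta)+\log(8/c)$. The two lemmas, with $R=2r$, therefore give
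\[
\|F\|^2\lesssim1+\log\frac{10r}{\delta}+L(\delta)\lesssim L(\delta).
\]

On the support of $\mu_1$ we have $|\zeta^{-1}-a_1^{-1}|\le1/(3\delta)$, and on the support of $\mu_2$ we have $|\zeta|\ge6\delta$. Thus
\[
|F(0)|\ge\frac1\delta-\frac1{3\delta}-\frac1{6\delta}=\frac1{2\delta}.
\]
It follows that $K_\Omega(0)\ge|F(0)|^2/\|F\|^2\gtrsim\delta^{-2}L(\delta)^{-1}$. By \eqref{eq:L}, this proves both assertions. \qed

\end{document}
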